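# A short proof that sums of 𝒫-free misère games are 𝒫-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Miller and Milley proved that the 𝒫-free games in a hereditary, integer-invertible, outcome-stable monoid with "Property X" are closed under addition. They deduced that 𝒫-free blocking games are closed under addition and invertible. We give short, self-contained proofs of both results. The main step is that the sign of one integer, $\lambda(G)+\rho(H)$, names a player who wins $G+H$ moving first. The proof needs neither outcome-stability nor Property X, and both turn out to follow from the other hypotheses. This settles one of their open problems.

## 1. Introduction

A game is *𝒫-free* if none of its subpositions, itself included, is a second-player win under misère play. For a set of games $\mathcal A$, let $\operatorname{pf}(\mathcal A)$ be the set of its 𝒫-free members. Write $G\equiv_{\mathcal A}H$ if $G+X$ and $H+X$ have the same outcome for all $X\in\mathcal A$.

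The set $\mathcal A$ is *hereditary* if it is closed under taking options. It is *integer-invertible* if it contains every integer $n$ and its conjugate $\overline n$, and $n+\overline n\equiv_{\mathcal A}0$.

### Previous results

Sums of 𝒫-free games need not be 𝒫-free. Milley and Renault [5] introduced *tipping points* to prove that they are in the dead-ending universe. Davies, Miller and Milley generalised this as follows.

> **[1, Theorem 3.19].** If $\mathcal A$ is an outcome-stable, hereditary, integer-invertible monoid with Property X, then $\operatorname{pf}(\mathcal A)$ is a monoid.

Outcome-stability and Property X are recalled in Section 5 and are not needed before then. By verifying these hypotheses for the blocking universe $\mathcal B$, the same authors showed that 𝒫-free blocking games are closed under addition and invertible modulo $\mathcal B$ [1, Theorems 4.9 and 4.12]. Davies and Milley [2] used this to characterise the invertible elements of $\mathcal B$.

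The proof in [1] is the simplest previous proof known to me. It uses three kinds of tipping point and thirteen preliminary results. These include an eight-part simultaneous induction, organised by the outcomes of the summands. The application to $\mathcal B$ also uses the comparison theorem of [3] and a test from [2].

### What is new

**Theorem A.** *Let $\mathcal A$ be a hereditary, additively closed set of games, possibly augmented, with $1+\overline1\equiv_{\mathcal A}0$. Then $\operatorname{pf}(\mathcal A)$ is closed under addition.*

Since $0$ is 𝒫-free, this contains [1, Theorem 3.19], with two hypotheses removed. The proof, in Section 3, consists of three short lemmas and one two-part induction. It has no case analysis on the outcomes of the summands.

Section 4 gives a correspondingly short proof of the application.

**Theorem B** ([1]). *The set $\operatorname{pf}(\mathcal B)$ is closed under addition, and $G+\overline G\equiv_{\mathcal B}0$ for every $G\in\operatorname{pf}(\mathcal B)$.*

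Equivalence modulo an additively closed set respects addition within that set. So the versions in [1] for games merely equivalent to 𝒫-free ones follow at once.

Section 5 contains two by-products.

* Outcome-stability and Property X follow from the other hypotheses. Whether Property X is needed was Open problem 3.22 of [1].
* The universe $\mathcal B$ is not maximal among universes whose 𝒫-free games form a group. This answers the last question in Open problem 5.4 of [1].

No proof below relies on an external theorem, but two ideas are borrowed. Measuring a game by adding integers is the idea of Milley and Renault [5], and our $\lambda$ and $\rho$ are signed variants of their tipping points. Proposition 4 is modelled on Milnor's inequalities for sums of scoring games without zugzwang [6]. Smaller debts are noted where they occur.

## 2. Conventions

Games are finite game forms, and inductions are on the heights of the game trees. As in [1], we allow Siegel's augmented forms [8], in which a position may carry a Left or Right *tombstone*. A tombstone is a marker and does not count as an option. Games without tombstones are *ordinary*.

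A *Left end* is a game with no Left option. A game is *Left end-like* if it is a Left end or carries a Left tombstone. A sum is Left end-like exactly when both summands are. The same conventions apply to Right.

Write $F(G)$ for "Left wins $G$ moving first" and $S(G)$ for "Left wins $G$ moving second". Misère play is defined by

$$
\begin{aligned}
F(G)&\iff G\text{ is Left end-like, or }S(G^L)\text{ for some }G^L,\\
S(G)&\iff G\text{ is not Right end-like, and }F(G^R)\text{ for every }G^R.
\end{aligned}
$$

The outcome $o(G)$ is $\mathcal L$, $\mathcal N$, $\mathcal P$ or $\mathcal R$ according as both, only $F$, only $S$, or neither holds. Thus:

* $o(G)\ge o(H)$ means that $F(H)\Rightarrow F(G)$ and $S(H)\Rightarrow S(G)$;
* $G$ is 𝒫-free exactly when $S(X)\Rightarrow F(X)$ for every subposition $X$.

The conjugate $\overline G$ exchanges the players, so $F(\overline G)$ holds exactly when $S(G)$ fails.

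Let $1=\{0\mid\cdot\}$ and $\overline1=\{\cdot\mid0\}$. For $k\in\mathbb Z$, let $G_k$ be $G$ plus $k$ copies of $1$ if $k\ge0$, and $G$ plus $-k$ copies of $\overline1$ if $k<0$.

* The Left options of $G_k$ are the games $(G^L)_k$, together with $G_{k-1}$ if $k>0$.
* The Right options of $G_k$ are the games $(G^R)_k$, together with $G_{k+1}$ if $k<0$.

## 3. Proof of Theorem A

We use only one consequence of $1+\overline1\equiv_{\mathcal A}0$. Call $G$ **sound** if it is 𝒫-free and every subposition $X$ of $G$ or of $\overline G$ satisfies

$$
F(X)\ \Longrightarrow\ S(X+\overline1),\ \text{ or }\ S(X^L)\text{ for some }X^L. \tag{E}
$$

Subpositions and conjugates of sound games are sound.

**Lemma 1.** *If $\mathcal A$ is hereditary and $1+\overline1\equiv_{\mathcal A}0$, then every game in $\operatorname{pf}(\mathcal A)$ is sound.*

*Proof.* Let $X\in\mathcal A$ satisfy $F(X)$. Then $F(X+1+\overline1)$. This sum is not Left end-like, so Left has a winning move, either to $X+\overline1$ or to some $X^L+1+\overline1$. The latter has the same outcome as $X^L$, since $X^L\in\mathcal A$. This proves (E) for $X$. The same argument applies to the set of conjugates of members of $\mathcal A$. ∎

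The 𝒫-freeness statement in the next lemma is also [1, Lemma 3.3].

**Lemma 2.** *If $G$ is 𝒫-free, then $G_k$ is 𝒫-free and $o(G_{k+1})\le o(G_k)$ for every $k\in\mathbb Z$.*

*Proof.* We first show $o(G+1)\le o(G)$ by induction on $G$.

Suppose $S(G+1)$. Then $G$ is not Right end-like, and every $G^R$ satisfies $F(G^R+1)$, hence $F(G^R)$. So $S(G)$.

Suppose $F(G+1)$. Then either $S(G)$, or $S(G^L+1)$ for some $G^L$. In the first case $F(G)$ holds because $G$ is 𝒫-free. In the second case $S(G^L)$ holds by induction, so again $F(G)$.

It follows that $S(G+1)\Rightarrow S(G)\Rightarrow F(G+1)$, the last step by Left's move to $G$. The same holds for every subposition of $G$, so $G+1$ is 𝒫-free. Iterating proves the lemma for $k\ge0$, and conjugating proves it for $k<0$. ∎

If $k$ exceeds the height of $G$, then Right wins $G_k$ whoever starts. Indeed, Left must make at least $k$ moves before she can win, and Right cannot make $k$ replies. Symmetrically, Left wins $G_{-k}$. By Lemma 2, each 𝒫-free game $G$ therefore has two integer thresholds, $\lambda(G)$ and $\rho(G)$, defined by

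$$
F(G_k)\iff k\le\lambda(G),\qquad\qquad S(G_k)\iff k<\rho(G).
$$

In particular, $F(G)$ means $\lambda(G)\ge0$, and $S(G)$ means $\rho(G)>0$. Conjugation gives $\lambda(\overline G)=-\rho(G)$ and $\rho(\overline G)=-\lambda(G)$.

**Lemma 3.** *Let $G$ be sound. Then:*

1. *$\lambda(G)\ge\rho(G)$, and $\lambda(G^R)\ge\rho(G)-1$ for every $G^R$;*
2. *either $\rho(G^L)>\lambda(G)$ for some $G^L$, or $\rho(G)=\lambda(G)\ge0$.*

*Proof.* (1) Put $k=\rho(G)-1$, so that $S(G_k)$. Every Right option of $G_k$ satisfies $F$, so $\lambda(G^R)\ge k$. If $k<0$, then $G_{k+1}$ is one of these Right options. If $k\ge0$, then Left can move from $G_{k+1}$ to $G_k$. In both cases $F(G_{k+1})$, so $\lambda(G)\ge k+1=\rho(G)$.

(2) Put $k=\lambda(G)$, so that $F(G_k)$. Suppose that no $G^L$ has $\rho(G^L)>k$. This says that no move from $G_k$ to a game $(G^L)_k$ wins for Left.

If $k>0$, then $G_k$ is not Left end-like. Left's only remaining move must therefore win, so $S(G_{k-1})$.

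If $k\le0$, then Left has no remaining move, so $G_k$, and hence $G$, is Left end-like. Then $F(G)$ holds, which forces $k=0$. Now (E) gives $S(G_{-1})$.

In both cases $\rho(G)\ge k\ge0$, and (1) gives $\rho(G)=k$. ∎

**Proposition 4.** *Let $G$ and $H$ be sound.*

* **(a)** *If $\rho(G)+\rho(H)>0$, then $S(G+H)$.*
* **(b)** *If $\lambda(G)+\rho(H)\ge0$, then $F(G+H)$.*

*Proof.* We prove both parts by induction on the sum of the heights of $G$ and $H$.

(a) One summand has $\rho>0$, so it is not Right end-like, and neither is $G+H$. By symmetry it suffices to consider a Right move to $G^R+H$. Lemma 3(1) gives
$$\lambda(G^R)+\rho(H)\ge\rho(G)-1+\rho(H)\ge0,$$
so $F(G^R+H)$ by (b).

(b) We may assume that $G+H$ is not Left end-like. By (a), it suffices to find a Left move after which the two values of $\rho$ have positive sum. We apply Lemma 3(2), first to $G$ and then to $H$.

* If some $G^L$ has $\rho(G^L)>\lambda(G)$, then $\rho(G^L)+\rho(H)>\lambda(G)+\rho(H)\ge0$.
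* Otherwise $\rho(G)=\lambda(G)\ge0$. If some $H^L$ has $\rho(H^L)>\lambda(H)$, then $\rho(H^L)>\rho(H)$, so $\rho(G)+\rho(H^L)>\lambda(G)+\rho(H)\ge0$.
* Otherwise we also have $\rho(H)=\lambda(H)\ge0$. One summand is not Left end-like. It has $\lambda\ge0$, so Left has a winning move in it, that is, an option with $\rho>0$. The other summand has $\rho\ge0$, so this move works. ∎

**Theorem 5.** *The sum of two sound games is 𝒫-free.*

*Proof.* Let $G$ and $H$ be sound, and put $s=\lambda(G)+\rho(H)$.

If $s\ge0$, then Left wins $G+H$ moving first, by Proposition 4(b). If $s\le0$, then $\lambda(\overline H)+\rho(\overline G)=-s\ge0$. So Left wins $\overline H+\overline G$ moving first, which means that Right wins $G+H$ moving first.

Hence $o(G+H)\ne\mathcal P$. Every subposition of $G+H$ is again a sum of two sound games, so the same conclusion applies to it. ∎

Lemma 1 and Theorem 5 together prove **Theorem A**. ∎

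## 4. Proof of Theorem B

In this section all games are ordinary. For an ordinary game $X$, condition (E) is automatic unless $X$ is a Left end, in which case it says $S(X+\overline1)$.

A Left end $X$ is *blocked* if every $X^R$ either is a blocked Left end or has a Left option that is a blocked Left end. Blocked Right ends are defined symmetrically. The set $\mathcal B$ consists of the games in which every subposition that is an end is blocked.

Clearly $\mathcal B$ contains $\overline1$ and is closed under options and conjugation. It is also closed under addition, because a sum of two blocked Left ends is blocked. This follows by induction, with Left replying, when necessary, in the summand where Right moved.

The next lemma is essentially [1, Lemma 4.1].

**Lemma 6.** *If $Y$ is 𝒫-free and $X$ is a blocked Left end, then $o(Y+X)\ge o(Y)$.*

*Proof.* We use induction on the sum of the heights.

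Suppose $F(Y)$. If $Y$ is a Left end, then so is $Y+X$. Otherwise some $Y^L$ satisfies $S(Y^L)$, and then $S(Y^L+X)$ by induction. In both cases $F(Y+X)$.

Suppose $S(Y)$, so that also $F(Y)$. Then $Y+X$ is not a Right end. By induction, $F(Y^R+X)$ holds for every $Y^R$, and $F(Y+X^R)$ holds whenever $X^R$ is a blocked Left end. For any other $X^R$, Left replies to $Y+X^{RL}$ with $X^{RL}$ a blocked Left end, and $S(Y+X^{RL})$ holds by induction. Hence $S(Y+X)$. ∎

By Lemma 6, **Theorem B** is the case $\mathcal U=\mathcal B$ of the following proposition. Its invertibility half is the mirror-strategy argument of [4] and [7].

**Proposition 7.** *Let $\mathcal U$ be a set of ordinary games that contains $\overline1$ and is closed under options, conjugation and addition. Suppose that*

$$
o(Y+X)\ge o(Y)\quad\text{for all }Y\in\operatorname{pf}(\mathcal U)\text{ and all Left ends }X\in\mathcal U. \tag{$*$}
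$$

*Then $\operatorname{pf}(\mathcal U)$ is closed under addition, and $G+\overline G\equiv_{\mathcal U}0$ for all $G\in\operatorname{pf}(\mathcal U)$.*

*Proof.* Since $o(\overline1)=\mathcal L$, taking $Y=\overline1$ in $(*)$ gives (E) throughout $\mathcal U$. So every game in $\operatorname{pf}(\mathcal U)$ is sound, and Theorem 5 gives closure under addition.

Let $G\in\operatorname{pf}(\mathcal U)$ and $D=G+\overline G$. Then $D$ is 𝒫-free and is its own conjugate, so $o(D)=\mathcal N$. We show that $o(D+X)\ge o(X)$ for all $X\in\mathcal U$, by induction on the sum of the heights of $G$ and $X$.

Suppose $F(X)$. If $X$ is a Left end, then $F(D+X)$ by $(*)$. Otherwise some $X^L$ satisfies $S(X^L)$, and the move to $D+X^L$ wins by induction.

Suppose $S(X)$. Then $D+X$ is not a Right end, and every $D+X^R$ satisfies $F$ by induction. If Right moves in $G$ or $\overline G$, Left makes the mirror move in the other. This reaches $G'+\overline{G'}+X$ for an option $G'$ of $G$, which satisfies $S$ by induction. Hence $S(D+X)$.

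Applying the inequality to $\overline X$ and conjugating gives $o(D+X)\le o(X)$. Thus $D\equiv_{\mathcal U}0$. ∎

## 5. Two by-products

Nothing in this section is needed for Theorems A and B.

### The omitted hypotheses hold automatically

A set $\mathcal A$ is *outcome-stable* if the following statements, and their versions with the players exchanged, hold for all $G,H\in\operatorname{pf}(\mathcal A)$ with $o(G)=\mathcal L$:

* if $o(H)=\mathcal L$, then $o(G+H)=\mathcal L$;
* if $o(H)=\mathcal N$, then $F(G+H)$.

*Property X* requires $o(G+H)=\mathcal N$ for those $G,H\in\operatorname{pf}(\mathcal A)$ that satisfy

$$
o(G)=o(H)=\mathcal N,\qquad o(G+1)=\mathcal R,\qquad o(H+\overline1)=\mathcal L,
$$

together with a further condition on which summand is end-like. We will not need that condition.

**Corollary 8.** *Every hereditary set $\mathcal A$ with $1+\overline1\equiv_{\mathcal A}0$ is outcome-stable and has Property X.*

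*Proof.* Let $G,H\in\operatorname{pf}(\mathcal A)$. Both are sound by Lemma 1.

If $o(G)=\mathcal L$, then $\rho(G)>0$, so Proposition 4 gives $o(H+G)\ge o(H)$. This inequality and its conjugate give outcome-stability.

In the situation of Property X we have $\lambda(G)=\rho(H)=0$. So $s=0$ in the proof of Theorem 5, and both players win $G+H$ moving first. ∎

### The blocking universe is not maximal

A *universe* is a set of ordinary games closed under options, conjugation, addition, and forming $\{\mathcal G\mid\mathcal H\}$ from nonempty finite subsets $\mathcal G$ and $\mathcal H$.

**Theorem 9.** *There is a universe $\mathcal U\supsetneq\mathcal B$ such that $\operatorname{pf}(\mathcal U)$ is closed under addition and $G+\overline G\equiv_{\mathcal U}0$ for every $G\in\operatorname{pf}(\mathcal U)$.*

*Proof.* Let $\mathcal T$ be the set of ordinary sound games. A Left end $X\in\mathcal T$ has $\rho(X)\ge0$ by (E). So Proposition 4 gives

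$$
o(Y+X)\ge o(Y)\quad\text{for all }Y\in\mathcal T\text{ and all Left ends }X\in\mathcal T. \tag{†}
$$

*Step 1: $\mathcal T$ is closed under addition.* By Theorem 5 and conjugation, it suffices to show $S(X+Y+\overline1)$ for Left ends $X,Y\in\mathcal T$. Since $S(Y+\overline1)$ holds, this follows from (†) once we know that $Y+\overline1\in\mathcal T$.

The game $Y+\overline1$ is 𝒫-free by Lemma 2. Its subpositions are the subpositions $Y'$ of $Y$ and the games $Y'+\overline1$. The game $Y'+\overline1$ is never a Right end. If it is a Left end, then so is $Y'$, so $S(Y'+\overline1)$ holds, and Lemma 2 gives $S(Y'+\overline1+\overline1)$. Thus $Y+\overline1\in\mathcal T$.

*Step 2: the universe.* Let $\mathcal U$ consist of the ordinary games $G$ such that every Left end among the subpositions of $G$ and $\overline G$ has the form $X+X'$, where $X$ is a Left end in $\mathcal T$ and $X'$ is a blocked Left end. Both kinds of Left end include $0$ and are closed under addition. Hence $\mathcal U$ is a universe containing $\mathcal B$ and $\mathcal T$.

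For $Y\in\mathcal T$ and such $X,X'$, the game $Y+X$ is 𝒫-free. So Lemma 6 and (†) give

$$
o(Y+X+X')\ge o(Y+X)\ge o(Y).
$$

Taking $Y=\overline1$ shows that $\operatorname{pf}(\mathcal U)=\mathcal T$. The displayed inequality then gives $(*)$, so Proposition 7 applies to $\mathcal U$.

*Step 3: $\mathcal U\ne\mathcal B$.* Put

$$
Z=\{\overline1\mid0\},\qquad V=\{Z\mid\cdot\},\qquad W=\{\cdot\mid V\}.
$$

Their outcomes are $\mathcal L$, $\mathcal N$ and $\mathcal L$ respectively, so $W$ is 𝒫-free. The ends among its proper subpositions are $0$, $\overline1$ and $V$. All three are blocked, so Lemma 6 gives the required instances of (E) for them and their conjugates. Also, $S(W)$ implies $S(W+\overline1)$ by Lemma 2. Hence $W\in\mathcal T\subseteq\mathcal U$.

Neither $V$ nor $Z$ is a Left end, so the Left end $W$ is not blocked. Thus $W\notin\mathcal B$. ∎
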